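\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.4cm]{geometry}
\usepackage{amssymb,amscd,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\B{\mathbb B}
\newcommand\Lscr{\mathscr L}
\newcommand\Escr{\mathscr E}
\newcommand\Oscr{\mathscr O}
\newcommand\Cscr{\mathscr C}
\newcommand\Sscr{\mathscr S}
\newcommand\Acal{\mathcal A}
\newcommand\Ical{\mathcal I}
\newcommand\Xcal{\mathcal X}
\newcommand\Ycal{\mathcal Y}
\newcommand\Zcal{\mathcal Z}
\newcommand\Imm{\mathrm{Imm}}
\newcommand\Emb{\mathrm{Emb}}
\newcommand\Mon{\mathrm{Mon}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\pr{\mathrm{pr}}
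\newcommand\form{\mathrm{form}}

\title[The Oka principle for Legendrian embeddings]
{The Oka principle for holomorphic\\ Legendrian embeddings in $\C^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann surface, Stein manifold, Legendrian embedding, Oka principle,
discriminant, contact automorphism}
\subjclass[2020]{53D10, 32Q56, 32H02, 32M17, 57R40}

\begin{document}

\begin{abstract}
We show that the space of proper holomorphic Legendrian embeddings of any connected open Riemann surface in $\C^{2n+1}$, $n\ge1$, is weakly homotopy equivalent to the space of formal Legendrian embeddings. Thus holomorphic Legendrian knots, unlike real ones, obey the full h-principle, even in dimension three. Any two such embeddings are isotopic, but families of them can be knotted, and we compute the first group that detects this. For a Stein manifold of any dimension $m\le n$, we prove that the inclusion of holomorphic Legendrian embeddings into holomorphic Legendrian immersions has the same homotopy fibres as the inclusion of smooth embeddings into smooth immersions.
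\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Once a class of immersions is known to satisfy the h-principle, one wants to know whether this remains true when double points are forbidden. In real contact geometry it does not. Legendrian immersions are classified by topological data \cite{Gromov,EM}, whereas Legendrian knots in $\R^3$ obey Bennequin's inequality \cite{Bennequin} and have invariants that topology does not see \cite{Chekanov}. In complex contact geometry, Forstneri\v c and L\'arusson \cite{FL} proved the h-principle for immersed Legendrian curves in $\C^{2n+1}$ and contrasted their result with the theory of real Legendrian knots. In this paper we settle the corresponding question for embeddings.

We first fix the spaces to be compared. Put $N=2n+1$, $n\ge1$, and give $\C^N$ the contact structure $\xi=\ker\alpha$, where
\[
 \alpha=dz+x\,dy=dz+\sum_{j=1}^n x_j\,dy_j .
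\]
Let $M$ be a connected Stein manifold of dimension $m$, $1\le m\le n$. As in \cite{AFL,FL}, a map $f\colon M\to\C^N$ with $f^*\alpha=0$ is called \emph{Legendrian}, even if $m<n$. An \emph{embedding} is an injective immersion. We write
\[
 \Escr_\pr(M)\subset\Escr(M)\subset\Lscr(M)
\]
for the spaces of holomorphic Legendrian maps $M\to\C^N$ that are proper embeddings, embeddings, and immersions, respectively. They carry the compact-open topology. The spaces $\Emb(M)\subset\Imm(M)$ of all smooth embeddings and immersions $M\to\C^N$ carry the weak $\Cscr^\infty$ topology.

A \emph{formal Legendrian embedding} consists of a map $f\in\Emb(M)$ and a path of real vector bundle monomorphisms $\phi_s\colon TM\to f^*T\C^N$, $s\in[0,1]$, such that $\phi_0=df$ and $\phi_1$ is complex linear with values in $f^*\xi$. Such pairs form a space $\Escr^\form(M)$, which contains $\Escr(M)$ by way of constant paths. Our main result is as follows.

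\begin{theorem}\label{th:main}
For every connected open Riemann surface $M$ and every $n\ge1$, the inclusions
\[
 \Escr_\pr(M)\hookrightarrow\Escr(M)\hookrightarrow\Escr^\form(M)
\]
are weak homotopy equivalences.
\end{theorem}

The second equivalence comes from a theorem that holds in all dimensions. It says that the only obstructions to removing the double points from a family of holomorphic Legendrian immersions are those of smooth topology.

\begin{theorem}\label{th:square}
For every connected Stein manifold $M$ of dimension $1\le m\le n$, the square of inclusions
\[
\begin{CD}
 \Escr(M) @>>> \Lscr(M)\\
 @VVV @VVV\\
 \Emb(M) @>>> \Imm(M)
\end{CD}
\]
is homotopy cartesian. That is, the inclusion of $\Escr(M)$ into the space of paths in $\Imm(M)$ that start in $\Lscr(M)$ and end in $\Emb(M)$ is a weak homotopy equivalence.
\end{theorem}

A version with approximation is given in Theorem \ref{th:parametric}. The first equivalence in Theorem \ref{th:main} also has a stronger form, which applies even to a single orbit of the group of \emph{contact automorphisms}, the holomorphic automorphisms of $\C^N$ that preserve $\xi$.

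\begin{theorem}\label{th:proper}
Let $M$ be a connected open Riemann surface. If a nonempty subspace $\Sscr\subset\Escr_\pr(M)$ is invariant under contact automorphisms, then the inclusion $\Sscr\hookrightarrow\Escr(M)$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}, assuming Theorems \ref{th:square} and \ref{th:proper}]
The space $\Escr_\pr(M)$ is nonempty by \cite[Theorem 1.1]{AFL}, so Theorem \ref{th:proper} gives the first equivalence.

Define $\Lscr^\form(M)$ like $\Escr^\form(M)$, but with $f\in\Imm(M)$. Trivialize $T\C^N$ by $(dx,dy,\alpha)$. Then $\Lscr^\form(M)$ is the homotopy pullback of
\[
 \Imm(M)\longrightarrow\Mon_\R(TM,\C^{2n+1})\longleftarrow\Mon_\C(TM,\C^{2n}),
\]
where $\Mon$ denotes continuous, fibrewise linear and injective maps. The left arrow is a weak equivalence by the Smale--Hirsch theorem \cite{Hirsch}. Hence so is $\Lscr^\form(M)\to\Mon_\C(TM,\C^{2n})$. By \cite[Corollary 1.2]{FL}, the map $\Lscr(M)\to\Mon_\C(TM,\C^{2n})$, $(x,y,z)\mapsto(dx,dy)$, is a weak equivalence. It follows that $\Lscr(M)\to\Lscr^\form(M)$ is one too. Since $\Escr^\form(M)$ is the preimage of $\Emb(M)$ under the fibration $\Lscr^\form(M)\to\Imm(M)$, Theorem \ref{th:square} completes the proof.
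\end{proof}

In particular, the weak homotopy type of $\Escr_\pr(M)$ depends only on $n$ and the oriented smooth surface underlying $M$. It can now be studied by the calculus of smooth embeddings. Here is what one finds in low degrees.

\begin{corollary}\label{cor:groups}
Let $M$ be a connected open Riemann surface.
\begin{itemize}
\item[(a)] The space $\Escr_\pr(M)$ is $(4n-3)$-connected. In particular, any two proper holomorphic Legendrian embeddings of $M$ are joined by a path of such embeddings, and the path is unique up to homotopy.
\item[(b)] If $H_1(M;\Z)=\Z^\ell$ with $\ell<\infty$, then $\pi_k(\Lscr(M),\Escr_\pr(M))=0$ for $k<4n$, and
\[
 \pi_{4n}\bigl(\Lscr(M),\Escr_\pr(M)\bigr)\cong\Z^{\ell(\ell-1)/2}\oplus(\Z/2)^\ell .
\]
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{th:proper}, it suffices to prove both statements for $\Escr(M)$. For this we need only Theorem \ref{th:square}, which identifies a homotopy fibre of $\Escr(M)\to\Lscr(M)$ with a homotopy fibre $F$ of $\Emb(M)\to\Imm(M)$.

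Suppose first that $\ell<\infty$. The surface $M$ is built from handles of index at most $1$. Hence the map from $\Emb(M)$ to its $k$-th Taylor approximation $T_k$ is $k(4n-1)$-connected \cite[Section 2]{GW}. Since $T_1\simeq\Imm(M)$, the space $F$ is $(4n-2)$-connected, and $\pi_{4n-1}(F)$ is the corresponding group of the homotopy fibre of $T_2\to T_1$.

Let $D$ be the diagonal in the symmetric square $\Sym^2M$. By \cite[Section 9]{Weiss1}, this last fibre is the space of sections, prescribed near $D$, of a fibration over $\Sym^2M\setminus D$. Its fibre is the space of pairs of distinct points of $\R^{4n+2}$, which is equivalent to $S^{4n+1}$. The monodromy is the antipodal map, which is homotopic to the identity. The space $\Sym^2M$ is homotopy equivalent to the $2$-skeleton of the $\ell$-torus \cite{Ong}, and $H^1(\Sym^2M)\to H^1(D)$ is multiplication by $2$ on $\Z^\ell$. Thus the pair $(\Sym^2M,D)$ has no cohomology above degree $2$, obstruction theory gives $\pi_{4n-1}(F)=H^2(\Sym^2M,D;\Z)$, and there is an exact sequence
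\[
 0\to(\Z/2)^\ell\to H^2(\Sym^2M,D;\Z)\to\Z^{\ell(\ell-1)/2}\to0 .
\]
This proves (b).

For arbitrary $M$, an exhaustion exhibits $F$ as the homotopy limit of a tower of $(4n-2)$-connected spaces, so $F$ is $(4n-3)$-connected. So is $\Lscr(M)$, by \cite[Corollary 1.3]{FL}. This proves (a).
\end{proof}

Let us place these results in context. Alarc\'on, Forstneri\v c and L\'opez \cite{AFL} approximated a single Legendrian curve by proper Legendrian embeddings. Homotopy principles for Legendrian curves were obtained in \cite{FL,FL2}, without an injectivity condition. Homotopies to proper maps, and families of proper maps, have recently been studied for minimal surfaces and holomorphic curves \cite{Vrhovnik,DK,AF}. The usual way to obtain injectivity in this subject is general position. When $m=n$, however, double points occur stably in two-parameter families, so general position says nothing about the higher homotopy groups of $\Escr(M)$. We know of no earlier determination of these groups when $M$ has nontrivial topology. The closest real results are Gromov's h-principle for subcritical isotropic embeddings \cite{Gromov,EM}, Murphy's for loose Legendrians \cite{Murphy}, and that of Mart\'inez-Aguinaga and del Pino for horizontal knots in dimension at least four \cite{MP}.

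Our proof of Theorem \ref{th:square} compares two discriminants, the sets of noninjective holomorphic and noninjective smooth immersions. The idea of using Alexander duality and a simplicial resolution for such a comparison is due to Vassiliev \cite{Vassiliev}. Truncated resolutions were used by Vok\v r\'inek \cite{Vokrinek} and, for holomorphic sections over projective varieties, by Aumonier \cite{Aumonier}. Those arguments take place in affine spaces of maps, while $\Lscr(M)$ is defined by a nonlinear differential equation. In Section \ref{sec:comparison} we give a version that only needs the ability to move finitely many points of an immersion independently. This is supplied by the explicit deformations of Section \ref{sec:prelim}. The resolution controls homology, and a separate argument, which slides a double point out of the domain, controls the fundamental group. Section \ref{sec:parametric} passes from compact domains to $M$. Theorem \ref{th:proper} is proved in Section \ref{sec:proper} by the method of Anders\'en and Lempert.

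\begin{remark}
(a) The difference between the real and the complex theory appears in the proof as a count. Each independent double point of a holomorphic Legendrian immersion costs at least two real parameters, and it adds only one dimension to the resolution. A double point of a real Legendrian immersion costs one parameter, and the argument then gives nothing.

(b) For $m\ge2$, Theorem \ref{th:square} reduces the topology of $\Escr(M)$ to that of $\Lscr(M)$ and to smooth topology. We do not study $\Lscr(M)$ itself, or properness, in that case. For $m=1$, the members of our families are proper, but we do not claim that they are proper uniformly in the parameter.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Mapping spaces and fibrations}

By a \emph{Runge domain} we mean a compact, smoothly bounded, $\Oscr(M)$-convex domain in $M$, possibly empty or disconnected. No component of its complement is relatively compact. The spaces $\Imm(M)$ and $\Lscr(M)$ are $G_\delta$ sets in a separable Fr\'echet space, so they are Polish, that is, separable and completely metrizable.

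For a compact smoothly bounded domain $K\subset M$, the restriction maps
\begin{equation}\label{eq:fib}
 \Imm(M)\to\Imm(K),\qquad \Emb(M)\to\Emb(K)
\end{equation}
are Serre fibrations. The first statement is the covering homotopy theorem of Smale and Hirsch in positive codimension \cite{Hirsch,Gromov}. The second follows from the parametric isotopy extension theorem \cite{Palais}.

\begin{lemma}\label{lem:fibrewise}
Let $X\subset Y$ and $B$ be metrizable spaces, let $W'\subset Y\times B$ be open, and put $W=W'\cap(X\times B)$. If the inclusion of fibres $W_b\hookrightarrow W'_b$ is a weak equivalence for every $b\in B$, then so is $W\hookrightarrow W'$.
\end{lemma}

\begin{proof}
Let $E$ be the space of pairs $(c,b)$, where $c$ is a path in $W'_b$ starting in $W_b$. It deformation retracts onto $W$. The endpoint map $E\to W'$ is the restriction of a fibration to an open set, so it is a Serre microfibration. Its fibres are homotopy fibres of the maps $W_b\to W'_b$, so they are weakly contractible. A Serre microfibration with weakly contractible fibres is a Serre fibration \cite[Lemma 2.2]{Weiss2}, and hence a weak equivalence.
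\end{proof}

\subsection{Shears of Legendrian immersions}\label{ss:shears}

Fix holomorphic vector fields $V_1,\dots,V_m$ on $M$. For $f=(x,y,z)\in\Lscr(M)$, let $\Delta$ be the determinant and $C_{ij}$ the cofactors of the matrix $(V_iy_j)_{i,j=1}^m$. Given $a\in\Oscr(M)$, put
\[
 h=a\Delta^4,\qquad
 h_j=\Delta^2\sum_{i=1}^m C_{ij}\,(\Delta\,V_ia+4a\,V_i\Delta),\quad j=1,\dots,m .
\]
Then $dh=\sum_jh_j\,dy_j$. This is Cramer's rule where $\Delta\ne0$, and both sides vanish where $\Delta=0$. Hence
\begin{equation}\label{eq:shear}
 (x_1-h_1,\dots,x_m-h_m,\,x_{m+1},\dots,x_n,\;y,\;z+h)
\end{equation}
is Legendrian. It is an immersion on all of $M$. Indeed, $y$ is an immersion where $\Delta\ne0$, and the $1$-jet of $f$ is unchanged where $\Delta=0$. Note that no period conditions arise.

From here to the end of Section \ref{sec:parametric}, we give $\C^N$ the linear structure of the coordinates $(x,y,\hat z)$, where $\hat z=z+\frac12xy$. Since $\alpha=d\hat z+\frac12(x\,dy-y\,dx)$, the group $\mathrm{Sp}_{2n}(\C)$ acts linearly, fixing $\hat z$ and preserving $\alpha$. The map \eqref{eq:shear} has the form $f+T_f(a)$, where $T_f$ is a linear differential operator of order one whose coefficients are polynomials in $f$ and its derivatives. We call this operation, and each of its conjugates by an element of $\mathrm{Sp}_{2n}(\C)$, a \emph{shear}.

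Write $\sigma_f=(x,y)$. A shear is \emph{active} at $(f,u)\in\Lscr(M)\times M$ if its determinant $\Delta$ is nonzero at $u$. This is an open condition that depends only on $u$ and $d\sigma_f(u)$. We say that a shear $T$ \emph{has direction} $e\in\C^N$ if, wherever $T$ is active, there is a $2$-jet $J(f,u)$ at $u$, continuous in $(f,u)$, with the following property. If $a$ has this jet, then $T_f(a)(u)=e$, and the $(x,y)$-component of $T_f(a)$ has zero differential at $u$.

The shear \eqref{eq:shear} has the directions $\partial_{\hat z}$ and $\partial_{x_1}$: let $h$ have the $2$-jet of $1$ and of $\frac12y_1(u)-y_1$, respectively. The space $d\sigma_f(T_uM)$ is an isotropic $m$-plane, and $\mathrm{Sp}_{2n}(\C)$ acts transitively on such planes. So if the $V_i$ span $T_uM$, the conjugate shear is active at $(f,u)$ for a nonempty open set of elements of $\mathrm{Sp}_{2n}(\C)$. The corresponding images of $\partial_{x_1}$ fill an open subset of $\C^{2n}$. We conclude that
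\begin{equation}\label{eq:span}
 \text{the directions of the shears active at any given $(f,u)$ span $\C^N$.}
\end{equation}

\begin{lemma}\label{lem:spray}
Let $f_0\in\Lscr(M)$ and let $S\subset M$ be finite. There is a continuous map $\Phi\colon\Lscr(M)\times(\C^N)^S\to\Lscr(M)$, holomorphic in the second variable $\zeta$, such that $\Phi(f,0)=f$ for all $f$ and the differential of $\zeta\mapsto\Phi(f_0,\zeta)|_S$ at $0$ is the identity.
\end{lemma}

\begin{proof}
For each $u\in S$, choose $N$ shears $T^i$, active at $(f_0,u)$, whose directions form a basis. Choose $a_i\in\Oscr(M)$ with the corresponding jet at $u$ and with zero $2$-jet at the other points of $S$. Compose all the maps $f\mapsto f+\zeta_iT^i_f(a_i)$, and make a linear change of $\zeta$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $K\subset M$ be a Runge domain and $S\subset M$ a finite set. Let $f_p\in\Lscr(M)$, $u_p\in M\setminus(K\cup S)$ and $w_p\in\C^N$ depend continuously on a point $p$ of a compact metric space $P$. Then there is a continuous family $g_p\in\Lscr(M)$, as close as desired to $f_p$ in $\Cscr^\infty(K)$ uniformly in $p$, such that
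\begin{itemize}
\item[(i)] $g_p(u_p)=f_p(u_p)+w_p$ and $d\sigma_{g_p}(u_p)=d\sigma_{f_p}(u_p)$;
\item[(ii)] $g_p$ and $f_p$ have the same $1$-jet at each point of $S$;
\item[(iii)] $g_p=f_p$ whenever $w_p=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:span} and a partition of unity, we can write $w_p$ as a finite sum $\sum_ic_i(p)e_i$. Here $e_i$ is a direction of a shear that is active at $(f_p,u_p)$ for all $p\in\operatorname{supp}c_i$, and $c_i(p)=0$ when $w_p=0$. By (i), realizing one summand does not change which shears are active at $u_p$. So we may assume that $w_p=c(p)e$, with a single shear $T$.

We take $g_p=f_p+c(p)T_{f_p}(a_p)$. The functions $a_p$, $p\in\operatorname{supp}c$, must depend continuously on $p$, have the jet $J(f_p,u_p)$ at $u_p$, have zero $2$-jet on $S$, and be small on a neighborhood of $K$. These conditions are convex, so it suffices to satisfy them for $p$ near a given $p_0$. Choose $b\in\Oscr(M)$ with $|b|<1/2$ on $K$, $b|_S=0$ and $|b(u_{p_0})|>1$. Choose also global functions that are local coordinates at $u_{p_0}$. Let $a_p=b^kq_{p,k}$, where $q_{p,k}$ is the polynomial of degree at most $2$ in these functions that gives the correct jet at $u_p$. Its coefficients stay bounded as $k\to\infty$, so any large $k$ will do.
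\end{proof}

\subsection{General position for continuous families}

We use no manifold structure on $\Lscr(M)$, so we need a substitute for the transversality theorem. Let $\Zcal$ be a Polish space. A \emph{spray} on an open set $O\subset\Zcal$ is a continuous map $\Phi\colon O\times B\to\Zcal$ with $\Phi(\gamma,0)=\gamma$, where $B$ is an open ball about $0$ in some $\R^d$. For $k\ge1$, a subset of $\R^d$ is \emph{$k$-thin} if it is covered by countably many smooth images of manifolds of dimension at most $d-k$. We say that $A\subset\Zcal$ has \emph{codimension at least $k$} if it is covered by countably many closed sets $A_i$ with the following property: there is a spray $\Phi$ on a neighborhood $O$ of $A_i$ such that $\{\zeta:\Phi(\gamma,\zeta)\in A_i\}$ is $k$-thin for every $\gamma\in O$.

A \emph{rational plane} in $\R^l$ is an affine subspace obtained by fixing some of the coordinates, possibly none, at rational values.

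\begin{lemma}\label{lem:gp}
Let $P\subset\R^l$ be a compact polyhedron, let $\phi\colon P\to\Zcal$ be continuous, and let $A\subset\Zcal$ have codimension at least $k$. After an arbitrarily small homotopy of $\phi$, the set $\phi^{-1}(A)$ misses every rational plane of dimension less than $k$. It is then empty if $k>l$, and has covering dimension at most $l-k$ otherwise. This can be achieved for countably many pairs $(A,k)$ at once.
\end{lemma}

\begin{proof}
The dimension bound follows from the first assertion, because the set of points of $\R^l$ with at most $l-k$ rational coordinates has dimension $l-k$ \cite{HW}.

The homotopies $\phi_t\colon P\to\Zcal$ with $\phi_0=\phi$ form a completely metrizable space. Let $P_0$ be the intersection of $P$ with a rational plane of dimension less than $k$. By Baire's theorem, it suffices to show that the open condition $\phi_1(P_0)\cap A_i=\varnothing$ is dense. Let $\Phi$ be the spray for $A_i$, and let $\chi\colon\Zcal\to[0,1]$ be continuous, equal to $1$ on $A_i$, and supported in $O$. We replace $\phi_t(p)$ by
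\[
 \Phi\bigl(\phi_t(p),\,t\chi(\phi_t(p))\zeta(p)\bigr),
\]
understood as $\phi_t(p)$ outside $O$, where $\zeta\colon P\to B$ is small. The pairs $(p,\zeta)$ for which the value at $t=1$ lies in $A_i$ form a closed set $C\subset P_0\times B$ with $k$-thin fibres $C_p$. By Tietze's theorem, we only need a small continuous map $\zeta$ on $P_0$ with $\zeta(p)\notin C_p$. We find it by an argument of the kind used in \cite{Uspenskij}.

For $j=0,\dots,k-1$, we choose a finite open cover $\mathcal U_j$ of $P_0$ and small vectors $\zeta_U$, $U\in\mathcal U_j$, with this property: if some sets $U$ are taken from distinct covers and their closures contain $p$, then the convex hull of their vectors $\zeta_U$ misses $C_p$. Suppose that the covers before $\mathcal U_j$ have been chosen, and fix $p$. There are finitely many such convex hulls $\tau$ for $p$, including the empty one, and they have dimension at most $k-2$. If $\operatorname{conv}(\tau\cup\{\zeta\})$ meets $C_p$, then $\zeta\in C_p$, or $\zeta$ lies on a line joining a point of $\tau$ to a point of $C_p$. Such vectors form a $1$-thin set, so we can pick a small $\zeta$ outside it. The same $\zeta$ works on the closure of a small neighborhood of $p$, which we take disjoint from all earlier closures that do not contain $p$. Finitely many of these neighborhoods form $\mathcal U_j$.

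Triangulate $P_0$ so finely that, for each $j$, the closed star of every simplex lies in a member of $\mathcal U_j$. To the barycentre of a $j$-simplex, assign $\zeta_U$ for such a member $U\in\mathcal U_j$. The linear extension over the barycentric subdivision is the required map.
\end{proof}

\section{A comparison of discriminants}\label{sec:comparison}

In this section we fix Runge domains $K\subset\mathring L\subset L$ in $M$ and an open set $U\subset\Emb(K)$. Put
\[
 \Ical=\{f\in\Imm(M):f|_K\in U\},\qquad \Xcal=\Ical\cap\Lscr(M).
\]
Let $\Ycal$ be the space of paths $(f_s)_{s\in[0,1]}$ in $\Ical$ with $f_0\in\Xcal$. These spaces are Polish, and $\Xcal$, viewed as the set of constant paths, is a deformation retract of $\Ycal$.

The letter $\Zcal$ now stands for either $\Xcal$ or $\Ycal$. For $\gamma\in\Zcal$, let $F_\gamma\in\Ical$ be the endpoint of the path $\gamma$. Let $\Zcal^0$ be the open set of those $\gamma$ for which $F_\gamma$ is injective on $L$. The following proposition is the core of the paper.

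\begin{proposition}\label{prop:key}
The inclusion $\Xcal^0\hookrightarrow\Ycal^0$ is a weak homotopy equivalence.
\end{proposition}

\subsection{Graphs of double points}

A \emph{double pair} of an immersion $F$ is an unordered pair $\{u,v\}$ of distinct points with $F(u)=F(v)$. It is \emph{tangential} if $dF(T_uM)\cap dF(T_vM)\ne0$. Let $E(\gamma)$ be the set of double pairs of $F_\gamma$ in $L$. Since $F_\gamma$ is an immersion, these pairs stay away from the diagonal, locally uniformly in $\gamma$.

A finite nonempty set $G$ of unordered pairs of distinct points of $L$ will be viewed as a graph without isolated vertices. Its \emph{rank} is the number of edges in a spanning forest. A graph of rank $r$ has at most $2r$ vertices. Let $\Sigma_r\subset\Zcal$ be the set of those $\gamma$ for which $E(\gamma)$ contains a graph of rank $r$. Thus $\Sigma_1=\Zcal\setminus\Zcal^0$, and $E(\gamma)$ is finite if $\gamma\notin\Sigma_r$ for some $r$.

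\begin{lemma}\label{lem:codim}
\textup{(a)} The set $\Sigma_r$ has codimension at least $2r(N-2m)\ge2r$ in $\Zcal$.

\textup{(b)} The maps in $\Xcal$ with a double pair in $L$ that is tangential or meets $bL$ form a set of codimension at least $3$.
\end{lemma}

\begin{proof}
(a) Fix an abstract forest with $r$ edges and $s\le2r$ vertices, an element $\gamma_0\in\Zcal$, and an $s$-tuple $S_0$ of distinct points of $L$. There is a spray $\Phi$ near $\gamma_0$ such that $\zeta\mapsto F_{\Phi(\gamma,\zeta)}|_S$ is a submersion for all $(\gamma,S)$ near $(\gamma_0,S_0)$. For $\Xcal$ this follows from Lemma \ref{lem:spray}. For $\Ycal$, add to the path a linear combination of compactly supported smooth maps, multiplied by the path parameter.

For fixed $\gamma$, consider the set of $(\zeta,S)$ for which all edges of the forest are double pairs. It is a submanifold of real codimension $2Nr$. Its projection to the $\zeta$-space is therefore $(2Nr-2ms)$-thin. As the set $A_i$, take those $\gamma$ in a small closed neighborhood of $\gamma_0$ for which the forest is realized on some $S$ in a small compact neighborhood of $S_0$. Countably many such sets cover $\Sigma_r$.

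(b) Argue as in (a) with $r=1$. Requiring a point to lie in $bL$ lowers the dimension by one. For tangential pairs, note that the submanifold above is now complex, and that the tangential pairs form the analytic subset on which its projection to the $\zeta$-space is not an immersion. Decompose this subset into countably many complex manifolds on which the projection has constant rank. The complex rank has dropped by at least one, so the image is $4$-thin.
\end{proof}

For a graph $G$, let $\Zcal_G=\{\gamma\in\Zcal:G\not\subset E(\gamma)\}$.

\begin{lemma}\label{lem:graph}
The inclusion $\Xcal_G\hookrightarrow\Ycal_G$ is a weak equivalence for every graph $G$.
\end{lemma}

\begin{proof}
If some component of $G$ has two vertices in $K$, then $\Zcal_G=\Zcal$, because the maps in $\Ical$ are injective on $K$. Otherwise choose a root in each component, taking the vertex in $K$ if there is one. Let $r$ be the rank of $G$. Define $\delta\colon\Ical\to(\C^N)^r$ by listing, for each vertex $v$ that is not a root, the difference between the values at $v$ and at its root.

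This map is a Serre fibration. Indeed, we can translate the immersion on small disjoint balls about these vertices, keep it fixed on $K$ and near the other roots, and apply \eqref{eq:fib}. The endpoint map $\Ycal\to\Ical$ is a fibration, so $\gamma\mapsto\delta(F_\gamma)$ is a Serre fibration on $\Ycal$. Its restriction to $\Xcal$ is also a Serre fibration, by Lemma \ref{lem:move} applied to one vertex at a time. The equivalence $\Xcal\hookrightarrow\Ycal$ therefore restricts to a weak equivalence between the preimages of $(\C^N)^r\setminus\{0\}$. These preimages are $\Xcal_G$ and $\Ycal_G$.
\end{proof}

\subsection{Homology}

We use sheaf cohomology with compact supports, for which see \cite{Bredon}. We need the following observation. Let $\mathcal G$ be a sheaf on an open set $\Omega\subset\R^l$ whose stalks vanish outside a set $A$ of covering dimension at most $d$, not necessarily closed. Then
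\begin{equation}\label{eq:dim}
 H^i_c(\Omega;\mathcal G)=0\quad\text{for } i>d .
\end{equation}
If $\mathcal G$ is generated by one local section, then it is extended by zero from the support of that section. The support is a locally compact subset of $A$, so \eqref{eq:dim} holds. Induction gives the case of finitely many generators. The general case follows since $H^i_c$ commutes with direct limits.

\begin{lemma}\label{lem:homology}
For every local coefficient system $\Acal$ on $\Ycal$, the map $H_*(\Xcal^0;\Acal)\to H_*(\Ycal^0;\Acal)$ is an isomorphism.
\end{lemma}

\begin{proof}
All coefficients below are pulled back from $\Acal$. Fix $k\ge1$.

\emph{Step 1: a truncated resolution.} Choose a continuous map $\iota\colon\Sym^2L\to\R^\nu$ that takes any $4k^2$ distinct points to affinely independent points. For instance, embed $\Sym^2L$ in a Euclidean space and take all monomials up to a large degree. Let $\B\subset\R^\nu$ be a closed ball containing the image. A graph $G$ of rank at most $k$ has at most $2k^2$ edges. Hence $\iota(G)$ spans a simplex $[G]\subset\B$, and any two such simplices meet in the face spanned by their common vertices. Put
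\[
 R=\{(\gamma,\mu):\ \mu\in[G]\text{ for some graph $G\subset E(\gamma)$ of rank at most $k$}\}
 \subset\Sigma_1\times\B .
\]

The set $R$ is closed in $\Zcal\times\R^\nu$. To see this, take a convergent sequence in $R$. We may assume that the corresponding graphs have a fixed combinatorial type and that their vertices converge. No edge collapses, so the edges converge to double pairs of the limit map. They form a graph of rank at most $k$, since identifying vertices cannot increase the rank.

We thus have open sets
\[
 W_2=(\Zcal\times\R^\nu)\setminus(\Sigma_1\times\B)\ \subset\
 W_1=(\Zcal\times\R^\nu)\setminus R .
\]
The fibre of $W_1$ over $\mu\in\R^\nu$ is $\Zcal_G$ if $\mu$ lies in the relative interior of one of the simplices $[G]$, and it is $\Zcal$ otherwise. By Lemmas \ref{lem:graph} and \ref{lem:fibrewise},
\begin{equation}\label{eq:W}
 W_1(\Xcal)\hookrightarrow W_1(\Ycal)\quad\text{is a weak equivalence.}
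\end{equation}

\emph{Step 2: the truncation error.} We claim that
\begin{equation}\label{eq:vanish}
 H_j(W_1,W_2)=0\quad\text{for } j\le\nu+k+1 .
\end{equation}
A class in this group comes from a compact polyhedral pair under a map $(\phi,\psi)\colon(C,C_0)\to(W_1,W_2)$, where $\phi$ has values in $\Zcal$ and $\psi$ in $\R^\nu$. Embed $C$ in some $\R^l$, and extend $\phi$ to a compact polyhedral neighborhood $P$ of $C$ by a retraction. Since $W_1$ and $W_2$ are open, a small homotopy of $\phi$ does not change the class. By Lemmas \ref{lem:gp} and \ref{lem:codim}, we may assume that $E(\phi(p))$ is finite for all $p\in P$ and that
\begin{equation}\label{eq:support}
 \dim\phi^{-1}(\Sigma_{k+1})\le l-2(k+1),
\end{equation}
the set being empty if the right side is negative.

Let $\Omega$ be the interior of $P$, and let $W_i'\subset\Omega\times\R^\nu$ be the preimage of $W_i$ under $\phi\times\mathrm{id}$. Our class comes from $H_j(W_1',W_2')$. By Poincar\'e--Alexander duality,
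\[
 H_j(W_1',W_2')\cong H_c^{\,l+\nu-j}(Y),\qquad Y=W_1'\setminus W_2' .
\]
We compute the right side by the Leray spectral sequence of the projection $\pi\colon Y\to\Omega$.

The fibre $Y_p$ is empty if $\phi(p)\notin\Sigma_1$. Otherwise $Y_p=\B\setminus R_p$, where $R_p$ is the finite simplicial complex of subgraphs of $E(\phi(p))$ of rank at most $k$. In that case
\[
 (R^q\pi_!\Acal)_p=H^q_c(Y_p)=\widetilde H^{q-1}(R_p).
\]
If $\phi(p)\notin\Sigma_{k+1}$, then $R_p$ is a simplex and these groups vanish. In general, let $\overline G$ be the graph obtained from $G$ by joining any two vertices in the same component. If $G\subset E(\phi(p))$, then $\overline G\subset E(\phi(p))$, and the two graphs have the same rank. The operation $G\mapsto\overline G$ is monotone and idempotent, and $G\subset\overline G$. It therefore gives a deformation retraction of the barycentric subdivision of $R_p$ onto the complex of chains of graphs with $G=\overline G$. Along such a chain the rank increases strictly and lies between $1$ and $k$. So $R_p$ has the homotopy type of a complex of dimension at most $k-1$.

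Hence $R^q\pi_!\Acal=0$ for $q>k$, and for every $q$ its stalks vanish outside $\phi^{-1}(\Sigma_{k+1})$. By \eqref{eq:dim} and \eqref{eq:support}, we get $H^i_c(Y)=0$ for $i>l-2(k+1)+k=l-k-2$. This proves \eqref{eq:vanish}.

\emph{Step 3: conclusion.} The pair $(\Zcal\times\R^\nu,W_2)$ is the product of the pairs $(\Zcal,\Zcal^0)$ and $(\R^\nu,\R^\nu\setminus\B)$. With \eqref{eq:vanish}, this gives isomorphisms
\[
 H_i(\Zcal,\Zcal^0)\cong H_{i+\nu}(\Zcal\times\R^\nu,W_2)
 \cong H_{i+\nu}(\Zcal\times\R^\nu,W_1),\qquad i\le k,
\]
which are natural for the inclusion $\Xcal\hookrightarrow\Ycal$. By \eqref{eq:W}, the map $H_i(\Xcal,\Xcal^0)\to H_i(\Ycal,\Ycal^0)$ is an isomorphism for $i\le k$. Since $k$ was arbitrary, the five lemma completes the proof.
\end{proof}

\subsection{The fundamental group}

When $m=n$, the discriminant has codimension two, and we must show that small loops around it can be contracted in its complement.

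\begin{lemma}\label{lem:pi1}
The inclusion $\Zcal^0\hookrightarrow\Zcal$ induces a bijection on path components and an isomorphism on fundamental groups at every base point.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:gp} and \ref{lem:codim}, points and paths can be moved into the open set $\Zcal^0$ by small homotopies. If $m<n$, so can discs. It remains to prove injectivity on $\pi_1$ when $m=n$.

Let $\phi\colon[0,1]^2\to\Zcal$ take the boundary into $\Zcal^0$. By the same lemmas, we may assume that $\phi$ takes all rational horizontal and vertical segments into $\Zcal^0$ and avoids $\Sigma_2$. If $\Zcal=\Xcal$, we may also assume that it avoids the set in Lemma \ref{lem:codim}(b). By subdividing into small rational squares, we reduce the lemma to the following claim.

\smallskip
\emph{Every $p_0\in[0,1]^2$ has a neighborhood $D$ such that $\phi$ takes each loop in $D\cap\phi^{-1}(\Zcal^0)$ to a loop that is contractible in $\Zcal^0$.}
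\smallskip

We take $D$ convex. The claim is clear if $\phi(p_0)\in\Zcal^0$. Otherwise $f=F_{\phi(p_0)}$ has exactly one double pair $\{u,v\}$ in $L$, and we may assume that $v\notin K$. The component of $M\setminus K$ containing $v$ is not contained in $L$.

\emph{The case $\Zcal=\Ycal$.} Push $bL$ inward along an arc in $M\setminus K$ that ends at $v$. This gives an isotopy $\psi_t$ of $M$, fixed on $K$, with $\psi_0=\mathrm{id}$, $\psi_t(L)\subset L$ and $v\notin\psi_1(L)$. The deformation $(f_s)\mapsto(f_s\circ\psi_{st})$ of $\Ycal$ preserves $\Ycal^0$. At $t=1$ it takes $\phi(p_0)$ into $\Ycal^0$, and hence also $\phi(D)$ if $D$ is small. This proves the claim.

\emph{The case $\Zcal=\Xcal$.} Now $u,v\in\mathring L$, and the pair is not tangential. We first slide it out of $L$. More precisely, we find paths $g_t\in\Xcal$ and $v_t\in M$, $t\in[0,1]$, such that
\begin{itemize}
\item[(i)] $g_0=f$, $v_0=v$ and $v_1\notin L$;
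\item[(ii)] $\{u,v_t\}$ is a nontangential double pair of $g_t$;
\item[(iii)] $g_t$ has no other double pair in $L$.
\end{itemize}

Both tangent spaces at a double pair lie in the same contact hyperplane, which projects isomorphically to $\C^{2n}$. So tangency can be read off from $d\sigma$. The points $v'$ with $d\sigma_f(T_{v'}M)\cap d\sigma_f(T_uM)\ne0$ form an analytic subset of $M$ that contains $u$ but not $v$. Choose a path $v_t$ in $M\setminus K$, from $v$ to a point outside $L$, that avoids this subset. Lemma \ref{lem:move}, with $S=\{u\}$ and displacement $f(u)-f(v_t)$ at $v_t$, gives a path $g_t$ satisfying (i) and (ii).

To obtain (iii), we use general position in the Polish space
\[
 \Zcal'=\{(g,t)\in\Xcal\times[0,1]:g(u)=g(v_t)\}.
\]
Suppose that $(g^*,t^*)\in\Zcal'$ has another double pair $\{u',v'\}$, say with $v'\notin\{u,v_{t^*}\}$. Take the spray of Lemma \ref{lem:spray} for $g^*$ and $S=\{u,v_{t^*},u',v'\}$. Let $\zeta',\zeta''\in\C^N$ be the parameters belonging to $v'$ and $v_{t^*}$, and set the others equal to zero. For $(g,t)\in\Zcal'$ near $(g^*,t^*)$, the condition of staying in $\Zcal'$ determines $\zeta''$ as a holomorphic function of $\zeta'$, continuous in $(g,t)$. This function vanishes at $\zeta'=0$, and at $(g^*,t^*)$ so does its differential. We obtain a spray on $\Zcal'$ for which the difference of the values at $v'$ and $u'$ is a submersive function of $\zeta'$.

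As in Lemma \ref{lem:codim}, the elements of $\Zcal'$ with another double pair in $L$ thus form a set of codimension at least $2$. By Lemma \ref{lem:gp}, a small homotopy moves the path $(g_t,t)$ off this set. The track of its initial point also avoids the set, because every map near $f$ has at most one double pair in $L$. Prepending this track and reparametrizing gives (i)--(iii).

Next we carry a small loop along the path. As $N=2m+1$, there is a continuous choice of a vector $e_t$ spanning a complement of $dg_t(T_uM)\oplus dg_t(T_{v_t}M)$. For $g\in\Xcal$ near $g_t$, the equation
\[
 g(v')-g(u')=\lambda e_t
\]
has a unique solution $(u',v',\lambda)$ near $(u,v_t,0)$, by the inverse function theorem. Write $\lambda=\lambda_t(g)$. By (iii), we have $g\in\Xcal^0$ if $\lambda_t(g)\ne0$. For $t=0$ the converse holds too, since $u,v\in\mathring L$.

Composing finitely many sprays from Lemma \ref{lem:spray}, we get a spray $\Phi$ such that $\zeta\mapsto\Phi(g_t,\zeta)(v_t)-\Phi(g_t,\zeta)(u)$ is a submersion at $0$ for every $t$. Choose a vector $\zeta_t$, continuous in $t$, that is sent to $e_t$ by the differential. For small $w\in\C$, put $g_{t,w}=\Phi(g_t,w\zeta_t)$. Then $\lambda_t(g_{t,w})=w+O(|w|^2)$ uniformly in $t$. So there is $\eta>0$ such that $g_{t,w}\in\Xcal^0$ for $0<|w|<\eta$ and all $t$. Also $g_{1,0}\in\Xcal^0$, since $v_1\notin L$. Hence every loop in the punctured disc $\{g_{0,w}:0<|w|<\eta\}$ is contractible in $\Xcal^0$.

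Finally, for $g$ near $f$ and small $\lambda\in\C$, there is a unique small $w$ with $\lambda_0(\Phi(g,w\zeta_0))=\lambda$. Denote $\Phi(g,w\zeta_0)$ by $\Psi(g,\lambda)$. Then $\Psi$ is continuous and $\Psi(g,\lambda_0(g))=g$. Let $D$ be small, and let $c$ be the image under $\phi$ of a loop in $D\cap\phi^{-1}(\Xcal^0)$. We have $c=\Psi(c,\lambda_0(c))$, and $\lambda_0(c)$ has no zeros. Contracting $D$ to $p_0$ in the first argument deforms $c$ within $\Xcal^0$ to $\Psi(f,\lambda_0(c))$. This loop lies in the punctured disc above, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Lemma \ref{lem:pi1}, the inclusion $\Xcal^0\hookrightarrow\Ycal^0$ is bijective on $\pi_0$ and $\pi_1$, and every local system on $\Ycal^0$ extends to $\Ycal$. By Lemma \ref{lem:homology}, the inclusion induces an isomorphism on homology with arbitrary local coefficients. Whitehead's theorem shows that it is a weak equivalence.
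\end{proof}

\section{A parametric Oka principle for Legendrian embeddings}\label{sec:parametric}

Theorem \ref{th:square} is the case $K=\varnothing$ of the following result.

\begin{theorem}\label{th:parametric}
Let $M$ be a connected Stein manifold of dimension $1\le m\le n$, let $K\subset M$ be a Runge domain, and let $Q\subset P$ be a compact polyhedral pair. Let $f_{p,s}\in\Imm(M)$, $(p,s)\in P\times[0,1]$, be a continuous family such that
\begin{itemize}
\item[(a)] $f_{p,0}\in\Lscr(M)$ and $f_{p,1}\in\Emb(M)$ for all $p\in P$;
\item[(b)] $f_{p,s}$ is independent of $s$ for $p\in Q$;
\item[(c)] $f_{p,s}|_K$ is independent of $s$ for all $p\in P$.
\end{itemize}
For every $\epsilon>0$, there is a homotopy $f^t_{p,s}\in\Imm(M)$, $t\in[0,1]$, of families satisfying \textup{(a)}, such that
\begin{itemize}
\item[(1)] $f^t_{p,s}=f_{p,s}$ if $t=0$ or $p\in Q$;
\item[(2)] $\|f^t_{p,s}-f_{p,s}\|_{\Cscr^1(K)}<\epsilon$ for all $p,s,t$;
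\item[(3)] $f^1_{p,s}$ is independent of $s$, and hence belongs to $\Escr(M)$, for all $p\in P$.
\end{itemize}
\end{theorem}

\begin{proof}
Exhaust $M$ by Runge domains $K=K_0\subset K_1\subset\cdots$, each in the interior of the next. Suppose that we have a family satisfying (a), (b), and (c) on $K_j$, and let $\epsilon_j>0$. We construct a homotopy through families satisfying (a), fixed over $Q$ and of size less than $\epsilon_j$ in $\Cscr^{j+1}(K_j)$, to a family satisfying (c) on $K_{j+1}$.

\emph{Step 1: removing the double points in $K_{j+1}$.} Let $\eta>0$ be small. Triangulate $(P,Q)$ so finely that $f_{p,0}$ varies by less than $\eta$ in $\Cscr^{j+1}(K_j)$ on each simplex. For a closed simplex $\tau$, let $U_\tau$ be the set of smooth maps on $K_j$ at distance less than $\eta$ from $\{f_{p,0}|_{K_j}:p\in\tau\}$ in this norm. By (a) and (c), $U_\tau$ is an open subset of $\Emb(K_j)$ if $\eta$ is small. We have $U_{\tau'}\subset U_\tau$ when $\tau'\subset\tau$.

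Let $\Xcal^0_\tau\subset\Ycal^0_\tau$ be the spaces of Section \ref{sec:comparison} for $K_j$, $K_{j+1}$ and $U_\tau$. For $p\in\tau$, the path $(f_{p,s})_s$ lies in $\Ycal^0_\tau$. By Proposition \ref{prop:key} and induction over the skeleta, there is a homotopy $g^t_{p,s}$ of our family, fixed over $Q$, which over each $\tau$ stays in $\Ycal^0_\tau$ and ends in $\Xcal^0_\tau$. Its size in $\Cscr^{j+1}(K_j)$ is at most $3\eta<\epsilon_j$.

\emph{Step 2: restoring condition \textup{(a)}.} The maps $g^t_{p,1}$ are only known to be injective on $K_{j+1}$. By the second fibration in \eqref{eq:fib}, their restrictions to $K_{j+1}$ extend to a continuous family $h^t_p\in\Emb(M)$, with $h^t_p=f_{p,1}$ if $t=0$ or $p\in Q$. By the first fibration, the maps $g^t_{p,s}|_{K_{j+1}}$ extend to a continuous family in $\Imm(M)$ that equals $f_{p,s}$ if $t=0$ or $p\in Q$, equals $g^t_{p,0}$ if $s=0$, and equals $h^t_p$ if $s=1$. This is the required homotopy.

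\emph{Step 3: the limit.} Carry out these steps for $j=0,1,\dots$, with $\epsilon_0<\epsilon/2$ and $\epsilon_{j+1}<\epsilon_j/2$. Choose $\epsilon_j$ so small that any map within $2\epsilon_j$ in $\Cscr^1(K_j)$ of a member of the current family is an embedding on $K_j$. Run the $j$-th homotopy during the interval $[1-2^{-j},1-2^{-j-1}]$. As $t\to1$, the families converge in the weak $\Cscr^\infty$ topology, uniformly in $(p,s)$. The limit is independent of $s$ and is an embedding on every $K_j$. It is holomorphic and Legendrian, since this is true of all the maps with $s=0$.
\end{proof}

\section{Proper embeddings and contact automorphisms}\label{sec:proper}

In this section, $M$ is a connected open Riemann surface, exhausted by Runge domains $K_j$ as above with $K_0=\varnothing$. We return to the coordinates $(x,y,z)$. We first make the images of the $K_j$ polynomially convex, and then approximate isotopies of Legendrian curves by contact automorphisms.

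\begin{lemma}\label{lem:convex}
Let $Q\subset P$ be a compact polyhedral pair, and let $f_p\in\Escr(M)$, $p\in P$, be a continuous family with $f_p$ proper for $p\in Q$. After a homotopy in $\Escr(M)$ that is fixed over $Q$, all the sets $f_p(K_j)$ are polynomially convex.
\end{lemma}

\begin{proof}
We run the proof of Theorem \ref{th:parametric} on the constant paths $f_{p,s}=f_p$, with one addition. At stage $j$, Step 1 ends with a family $g_p\in\Lscr(M)$ that is injective on $K_{j+1}$. Before Step 2, we continue with a homotopy in $\Lscr(M)$, fixed over $Q$ and arbitrarily small in $\Cscr^\infty(K_{j+1})$, after which every $g_p$ satisfies
\begin{itemize}
\item[$(*_j)$] for $i\le j$, the polynomial hull of $g_p(K_i)$ lies in the open $2^{-j}$-neighborhood of $g_p(K_i)$.
\end{itemize}
Hulls are upper semicontinuous, so $(*_j)$ is an open condition on $g_p|_{K_j}$. If the later $\epsilon_i$ are small enough, the limit family satisfies $(*_j)$ for all $j$, which proves the lemma.

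For $p\in Q$, the map $g_p=f_p$ is a proper embedding, so the sets $g_p(K_i)$ are polynomially convex. Thus $(*_j)$ holds near $Q$ during any sufficiently small homotopy. We may therefore construct the homotopy without regard to $Q$, and cut off its time parameter near $Q$ afterwards.

By Lemma \ref{lem:spray}, the condition that $y_1$ take the same value at $s$ given points has codimension at least $2s-2$. So by Lemma \ref{lem:gp}, we may assume that the component $y_1$ of every $g_p$ is nonconstant. Fix a nonzero holomorphic vector field $V_1$. The function $\Delta_p=V_1y_1$ associated with $g_p$ then has discrete zeros.

Choose a connected Runge domain $D$ containing $K_{j+1}$ in its interior. There is $b\in\Oscr(M)$ with $|b|<1$ on $K_{j+1}$ and $|b|>2$ on $bD$: approximate three times a high power of an Ahlfors function of $D$. Fix $\rho>\sup_p\max_{K_{j+1}}|g_p|$. Apply the shear \eqref{eq:shear} with $a=tb^k$, $t\in[0,1]$. For large $k$ this homotopy is small on $K_{j+1}$, and it ends by adding $b^k\Delta_p^4$ to $z$. Cover $P$ by finitely many compact sets, on each of which there is a number $c\in(1,2)$ such that $\Delta_p$ has no zeros on $D\cap\{|b|=c\}$. For large $k$, the new map satisfies $|g_p|>\rho$ on this level set and $|g_p|<\rho$ on $K_{j+1}$. After a further small homotopy, given by Lemmas \ref{lem:gp} and \ref{lem:codim}, each $g_p$ has only finitely many double pairs in $D$.

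We claim that $g_p(K_i)$ is now polynomially convex for $i\le j$. Let $B\subset\C^N$ be the open ball of radius $\rho$ about $0$, and let
\[
 D'=\{u\in D:|b(u)|<c,\ g_p(u)\in B\}\supset K_{j+1}.
\]
The immersion $g_p\colon D'\to B$ is proper, and it is injective outside the finite set $S$ of points of its double pairs. So it normalizes a closed analytic curve $A\subset B$. Points of $B\setminus A$ are separated from $g_p(K_i)$ by functions in $\Oscr(B)$ that vanish on $A$. Let $w\in A\setminus g_p(K_i)$, and let $S_w$ be its preimage in $D'$. Choose $a\in\Oscr(M)$ with $|a|<1$ on $K_i$, such that $a-1$ vanishes to high order on $S_w$ and $a$ vanishes to high order on $S\setminus S_w$. Then $a|_{D'}$ descends to a holomorphic function on $A$, which extends to $B$ and separates $w$ from $g_p(K_i)$. Polynomials are dense in $\Oscr(B)$, so the claim follows.
\end{proof}

Every holomorphic contact vector field $X$ is determined by its Hamiltonian $H=\alpha(X)$:
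\begin{equation}\label{eq:ham}
 X=X_H=(xH_z-H_y)\,\partial_x+H_x\,\partial_y+(H-xH_x)\,\partial_z .
\end{equation}
The Hamiltonian of $[X_H,X_G]$ is $\{H,G\}=X_H(G)-H_zG$.

\begin{lemma}\label{lem:density}
Every polynomial contact vector field on $\C^N$ is a locally uniform limit of finite sums of complete holomorphic contact vector fields.
\end{lemma}

\begin{proof}
Let $\mathfrak l$ be the closed linear span of the Hamiltonians of complete contact fields. The bracket of two complete fields is a limit of difference quotients of complete fields, obtained by transporting one by the flow of the other. So $\mathfrak l$ is a Lie algebra. By \eqref{eq:ham}, it contains $zy_1$ and all powers of linear forms in $(x,y)$. It therefore contains all polynomials in $(x,y)$. We have
\[
 \{H,zy_1\}=zH_{x_1}+y_1(H-xH_x-zH_z).
\]
Suppose that $\mathfrak l$ contains all polynomials of degree at most $k$ in $z$. Then the formula shows that it contains $zH_{x_1}$ for each such $H$, and hence all polynomials of degree at most $k+1$ in $z$.
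\end{proof}

The next lemma is a contact version of the approximation method of Anders\'en--Lempert \cite{AL} and Forstneri\v c--Rosay \cite{FR}.

\begin{lemma}\label{lem:AL}
Let $P$ be a closed cube and $K\subset M$ a Runge domain. Let $f_p\in\Escr(M)$, $p\in P$, be a continuous family with every $f_p(K)$ polynomially convex. For each $\epsilon>0$ there is a continuous family of contact automorphisms $\Theta_{p,q}$, $(p,q)\in P\times P$, such that $\Theta_{p,p}=\mathrm{id}$ and $|\Theta_{p,q}\circ f_q-f_p|<\epsilon$ on $K$.
\end{lemma}

\begin{proof}
Let $K'$ be a connected Runge domain containing $K$ in its interior. The Legendrian immersions of $K'$ that are $\Cscr^1$ and holomorphic in the interior form a Banach manifold $\Lscr^1(K')$ \cite[Theorem 2.3]{FL}.

We first extend tangent vectors of this manifold to contact vector fields. Fix $p_0\in P$. By the tubular neighborhood theorem for Stein submanifolds \cite[Chapter 3]{ForstnericBook}, the map $f_{p_0}|_{\mathring K'}$ has a holomorphic left inverse $\rho$ on a neighborhood of its image. Choose a small, compact, polynomially convex neighborhood $C$ of $f_{p_0}(K)$. For $g=(x,y,z)\in\Lscr^1(K')$ near $f_{p_0}$, we have $g(K)\subset\mathring C$. Moreover, $\rho_g=(\rho\circ g)^{-1}\circ\rho$ is defined on a fixed neighborhood of $C$, depends continuously on $g$, and is a left inverse of $g$ near $K$.

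Let $\dot g=(\dot x,\dot y,\dot z)$ be tangent to $\Lscr^1(K')$ at $g$. For $w=(x',y',z')$ near $C$, put
\[
 H(w)=\dot z(u)+x'\,\dot y(u)-\dot x(u)\,\bigl(y'-y(u)\bigr),\qquad u=\rho_g(w).
\]
At $w=g(u)$, the differential of the right side with respect to $u$ is $d\dot z+x\,d\dot y+\dot x\,dy$. This vanishes, being the linearization of $g^*\alpha=0$. So the first derivatives of $H$ at $g(u)$ may be computed with $u$ frozen, and \eqref{eq:ham} gives $X_H\circ g=\dot g$ on $K$.

For $a=(p,q)$, consider the path $t\mapsto f_{q+t(p-q)}|_{K'}$. By smoothing in $t$ in finitely many charts, we approximate these paths by paths $g_{a,t}$ in $\Lscr^1(K')$ with the same endpoints, such that $g_{a,t}$ and $\partial_tg_{a,t}$ are continuous in $(a,t)$. If the approximation is close, the construction above applies to every $g_{a,t}$, with finitely many choices of $p_0$. Combine the resulting Hamiltonians by a partition of unity in $(a,t)$. We get contact fields $X_{a,t}$, uniformly bounded on neighborhoods of $g_{a,t}(K)$ of uniform size, with $X_{a,t}\circ g_{a,t}=\partial_tg_{a,t}$ on $K$.

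Apply the Oka--Weil theorem to the Hamiltonians on the sets $C$, then Lemma \ref{lem:density}, and then another partition of unity in $(a,t)$. This approximates $X_{a,t}$ uniformly on these neighborhoods by a finite sum $\sum_ic_i(a,t)X_i$, where the $X_i$ are fixed complete contact fields and the $c_i$ are continuous real functions. By Gr\"onwall's inequality, the flow of the sum from time $0$ to time $t$ takes $f_q|_K$ close to $g_{a,t}|_K$.

Divide $[0,1]$ into short intervals. On the interval starting at $t_0$, replace the flow from $t_0$ to $t$ by the composition of the flows of the $X_i$ for the times $(t-t_0)c_i(a,t_0)$. As the mesh tends to zero, these compositions converge to the flow along the trajectories in question, uniformly in the parameters (see \cite[Section 4.8]{ForstnericBook}). We obtain contact automorphisms $\Theta_{a,t}$, continuous in $(a,t)$, with $\Theta_{a,0}=\mathrm{id}$ and $\Theta_{a,t}\circ f_q$ close to $f_{q+t(p-q)}$ on $K$. Put $\Theta_{p,q}=\Theta_{a,\chi(a)}$, where $\chi\colon P\times P\to[0,1]$ is continuous, vanishes on the diagonal, and equals $1$ outside a small neighborhood of it.
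\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proper}]
We saw in the proof of Corollary \ref{cor:groups} that Theorem \ref{th:square} implies that $\Escr(M)$ is path connected. Since $\Sscr$ is nonempty, it suffices to prove the following. If $P$ is a cube of positive dimension and $f_p\in\Escr(M)$, $p\in P$, is a continuous family with $f_p\in\Sscr$ for $p\in bP$, then the family can be deformed into $\Sscr$ relative to $bP$.

By Lemma \ref{lem:convex}, we may assume that all the sets $f_p(K_j)$ are polynomially convex. Lemma \ref{lem:AL} gives families $\Theta^j_{p,q}$, $j\ge1$, with $\Theta^j_{p,p}=\mathrm{id}$ and $|\Theta^j_{p,q}\circ f_q-f_p|<1/j$ on $K_j$. We choose $\Theta^{j+1}$ after $\Theta^j$, with an error so small that also
\begin{equation}\label{eq:two}
 |\Theta^j_{p,r}\circ\Theta^{j+1}_{r,q}\circ f_q-f_p|<1/j\quad\text{on $K_j$, for all $p,q,r\in P$.}
\end{equation}
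For real $\tau\in[j,j+1]$, set
\[
 \Theta^\tau_{p,q}=\Theta^j_{p,r}\circ\Theta^{j+1}_{r,q},\qquad r=q+(\tau-j)(p-q).
\]
This agrees with the given families at integer values of $\tau$. It is continuous in $(\tau,p,q)$, and $\Theta^\tau_{p,p}=\mathrm{id}$.

Choose a point $q_0\in bP$ and a continuous function $\tau\colon\mathring P\to[1,\infty)$ that tends to infinity at $bP$. For $t\in[0,1]$, put $f^t_p=f_p$ if $p\in bP$, and
\[
 f^t_p=\Theta^{\tau(p)}_{p,q}\circ f_q,\qquad q=(1-t)p+tq_0,\qquad\text{if } p\in\mathring P .
\]
All these maps belong to $\Escr(M)$. By \eqref{eq:two}, the homotopy is continuous up to $bP$. We have $f^0_p=f_p$. For $p\in\mathring P$, the map $f^1_p$ is the composition of $f_{q_0}\in\Sscr$ with a contact automorphism, so it lies in $\Sscr$.
\end{proof}

\end{document}
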